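\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wH}{\widetilde H}

\begin{document}
\title{Golod triangulations of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a triangulated product of two spheres has a Golod Stanley--Reisner ring or, equivalently, is tight. We prove the conjecture of K\"uhnel and Lutz over $\FF_2$: a triangulation of $S^i\times S^j$, with $i\le j$, is tight exactly when it has $i+2j+4$ vertices. Next, for any manifold with the mod $2$ homology of such a product and $i<j$, we show that one Steenrod square determines the number of vertices of a tight triangulation, and that this number is minimal. Finally, we prove that tightness over an arbitrary field forces $i+2j+4$ vertices, except possibly when $i$ and $j$ are odd and $i+4\le j<2i$.
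\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field and $R$ a standard graded $\Bbbk$-algebra of embedding dimension $n$, with Koszul complex $K^R$. The ring $R$ is called Golod if the Betti numbers of $\Bbbk$ over $R$ are as large as Serre's bound permits, that is, if
\[
\sum_{p\ge 0}\dim_\Bbbk\Tor^R_p(\Bbbk,\Bbbk)\,t^p=\frac{(1+t)^n}{1-\sum_{p\ge1}\dim_\Bbbk H_p(K^R)\,t^{p+1}};
\]
see \cite{Avr98} for background. For the Stanley--Reisner ring $\Bbbk[\Delta]$ of a triangulated manifold this condition has a geometric meaning. A connected simplicial complex $\Delta$ is \emph{tight over $\Bbbk$} if $H_*(\Delta_W;\Bbbk)\to H_*(\Delta;\Bbbk)$ is injective for every induced subcomplex $\Delta_W$. This is K\"uhnel's combinatorial form of minimal total absolute curvature \cite{Kuh95}. Iriye and Kishimoto proved that, for a triangulation $\Delta$ of a closed connected $\Bbbk$-orientable manifold, $\Bbbk[\Delta]$ is Golod if and only if $\Delta$ is tight over $\Bbbk$ \cite{IK23}.

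Brehm and K\"uhnel showed that a combinatorial triangulation of $S^i\times S^j$, with $1\le i\le j$, has at least $i+2j+4$ vertices \cite{BK87}. K\"uhnel and Lutz conjectured that it is tight if and only if it has exactly this many \cite{KL99}. The case $i=j$ is known \cite{Kuh95,NS09}, and so is the case of dimension three \cite{BDS17}. The closest earlier work is due to Murai \cite{Mur15}. Using graded Betti numbers, he proved the ``only if'' part for $j>2i$, and the ``if'' part when all vertex links are polytopal. Our first result settles the conjecture over $\FF_2$, the classical coefficient field for tightness. The triangulation need not be combinatorial.

\begin{theoremx}\label{thmA}
Let $\Delta$ be a triangulation of $S^i\times S^j$, where $1\le i\le j$, and let $\Bbbk$ have characteristic two. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Bbbk[\Delta]$ is Golod;
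\item $\Delta$ is tight over $\Bbbk$;
\item $\Delta$ has exactly $i+2j+4$ vertices.
\end{enumerate}
\end{theoremx}

The new part is (ii)$\Rightarrow$(iii) for $i<j\le 2i$. The reverse implication comes from Murai's argument together with the Lefschetz theorem for homology spheres \cite{Adi18,PP20,KX23}; we include a proof.

In the range $j\le 2i$, the homology groups of the manifold do not determine the answer. The manifold $SU(3)/SO(3)$ has the mod $2$ homology of $S^2\times S^3$, yet Lutz found a triangulation of it which is tight over $\FF_2$ and has $13$ vertices rather than $12$ \cite{KL99,Lut05}. Our second result accounts for this example and for all others like it.

\begin{theoremx}\label{thmB}
Let $M$ be a closed manifold with the mod $2$ homology of $S^i\times S^j$, where $1\le i<j$. Set
\[
\nu(M)=\begin{cases} i+2j+4&\text{if }\Sq^{j-i}\colon H^i(M;\FF_2)\to H^j(M;\FF_2)\text{ is zero},\\ 3j+4&\text{otherwise.}\end{cases}
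\]
Every triangulation of $M$ has at least $\nu(M)$ vertices, and one that is tight over $\FF_2$ has exactly $\nu(M)$. In the first case, conversely, every triangulation with $\nu(M)$ vertices is tight over $\FF_2$.
\end{theoremx}

Thus tight triangulations of these manifolds are vertex-minimal, as predicted by another conjecture in \cite{KL99}. Theorem~\ref{thmB} also shows that $SU(3)/SO(3)$ needs $13$ vertices, which is \cite[Conjecture 19(g)]{Lut05}.

Many authors call a complex tight if it is tight over at least one field; see for instance \cite{CSS18}. Under that convention Theorem~\ref{thmA} still gives the ``if'' part of the conjecture. We obtain the ``only if'' part outside one family of pairs $(i,j)$.

\begin{theoremx}\label{thmC}
Let $\Delta$ be a triangulation of $S^i\times S^j$, where $1\le i\le j$, which is tight over some field. Then $\Delta$ has $i+2j+4$ vertices, except possibly if $i$ and $j$ are both odd and $i+4\le j<2i$. In that case it has either $i+2j+4$ or $3j+4$ vertices.
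\end{theoremx}

We are not able to exclude the value $3j+4$ in the exceptional case. It could only occur for a triangulation that is not tight over $\FF_2$.

Our method resembles an idea of Briggs, Chau and De Stefani \cite{BCD26}. They study a monomial ideal by keeping only those multidegrees of its Koszul complex that divide a suitable monomial, and by passing to the corresponding restricted ideal. They do this to decide whether a ring is Golod, whereas we do it to find out what Golodness forces. Our monomial is the product of the variables outside one facet. In that multidegree the Koszul homology still sees both middle classes of the manifold, and we show that the Alexander dual of the restriction is either disconnected or a homology projective plane (Theorem~\ref{thm:dichotomy}). The first alternative gives $i+2j+4$ vertices. The second produces a non-zero cup square, which we play against the cohomology of $S^i\times S^j$. Deleting a facet is a familiar way to bound the number of vertices from below \cite{BK87,AM91,BD08}; here it also gives the upper bound.

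\section{First technique: Restriction to the complement of a facet}

Throughout, $\Delta$ is a simplicial complex with vertex set $V$, and $n=|V|$. Coefficients are in $\Bbbk$ unless indicated. Tightness depends only on the characteristic of $\Bbbk$.

For $R=\Bbbk[\Delta]$, discarding the non-squarefree multidegrees of $K^R$ does not change its homology (see \cite[Section 4]{BCD26}). What remains in multidegree $W\subseteq V$ is the augmented cochain complex of $\Delta_W$. This gives Hochster's formula
\begin{equation}\label{eq:hochster}
H_p(K^R)_W\cong \wH^{|W|-p-1}(\Delta_W).
\end{equation}
Keeping only the multidegrees contained in a set $F$ amounts to replacing $\Delta$ by $\Delta_F$. We work with these restrictions in topological language, and we need two forms of duality.

Let $X$ be a complex on a ground set $F$, with $F\notin X$; elements of $F$ need not be vertices of $X$. Its Alexander dual is $X^\vee=\{\tau\subseteq F: F\setminus\tau\notin X\}$. For $\tau\in X^\vee$ one has
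\begin{equation}\label{eq:alex}
\wH^k(X)\cong\wH_{|F|-k-3}(X^\vee),\qquad \lk_{X^\vee}(\tau)=(X_{F\setminus\tau})^\vee,
\end{equation}
where the last dual is taken in $F\setminus\tau$; see \cite{BT09}. Under these identifications, restricting a class from $X$ to $X_{F\setminus\tau}$ corresponds to taking the link at $\tau$ of a cycle in $X^\vee$.

By a \emph{$\Bbbk$-manifold} of dimension $d\geq 1$ we mean a connected complex in which the link of each non-empty face $\sigma$ has the homology of $S^{d-|\sigma|}$. It is \emph{orientable} if its $d$-th homology is non-zero. Any triangulation of a closed connected manifold is a $\Bbbk$-manifold for every $\Bbbk$.

\begin{lemma}\label{lem:duality}
Let $\Delta$ be an orientable $\Bbbk$-manifold of dimension $d$. For $W\subseteq V$, write $\iota_q^W$ for the map $H_q(\Delta_W)\to H_q(\Delta)$, and put $W^c=V\setminus W$.
\begin{enumerate}
\item $\iota_q^W$ is injective if and only if $\iota_{d-1-q}^{W^c}$ is injective.
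\item $\iota_q^W$ is surjective if and only if $\iota_{d-q}^{W^c}$ is zero.
\item If $W\ne V$ then $H_d(\Delta_W)=0$. If $W^c$ is a facet, then $\iota_q^W$ is bijective for $q<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Poincar\'e--Lefschetz duality identifies $H_q(\Delta)\to H_q(\Delta,\Delta_W)$ with the transpose of $\iota_{d-q}^{W^c}$. Parts (1) and (2) follow from the long exact sequence of the pair. If $W\neq V$, then $\iota^W_d$ is injective but, by (2), not surjective, so its source is zero. The last assertion follows from (1) and (2), because a simplex is acyclic.
\end{proof}

\begin{notation}\label{not}
Let $1\le i<j$, $d=i+j$ and $m=j-i$. We say that $\Delta$ has \emph{type $(i,j)$} over $\Bbbk$ if it is a $d$-dimensional $\Bbbk$-manifold with the homology of $S^i\times S^j$. For such $\Delta$ we fix a facet $G$ and set
\[
e=n-(i+2j+4),\qquad F=V\setminus G,\qquad P=(\Delta_F)^\vee ,
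\]
the dual being taken in $F$. Note that $|F|=j+3+e$.
\end{notation}

The next lemma includes the Brehm--K\"uhnel bound.

\begin{lemma}\label{lem:P}
If $\Delta$ has type $(i,j)$, then $\wH^q(P)$ is one-dimensional for $q\in\{e,e+m\}$ and zero otherwise. Moreover $e\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}(3), the reduced homology of $\Delta_F$ is one-dimensional in degrees $i$ and $j$ and zero elsewhere. Now apply \eqref{eq:alex}. The only complex with reduced cohomology in a negative degree is $\{\emptyset\}$, and it has none in any other degree. Hence $e\ge 0$.
\end{proof}

Suppose now that $\Delta$ is tight of type $(i,j)$. We sort the multidegrees according to which of the two middle classes they carry:
\[
\Sigma=\{W\subseteq V: H_i(\Delta_W)=0\},\qquad \Sigma'=\{W\subseteq V: H_j(\Delta_W)=0\}.
\]

\begin{lemma}\label{lem:sigma}
Let $\Delta$ be tight of type $(i,j)$.
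\begin{enumerate}
\item For $\emptyset\ne W\subsetneq V$, the space $\wH_q(\Delta_W)$ is zero if $q\notin\{i,j\}$, and has dimension at most one otherwise.
\item $\Sigma$ and $\Sigma'$ are simplicial complexes, and $W\in\Sigma'$ if and only if $W^c\notin\Sigma$. That is, $\Sigma'=\Sigma^\vee$.
\item $\Delta=\Sigma\cap\Sigma'$, and every set with at most $i+1$ elements is a face of $\Delta$.
\item Every $W\notin\Sigma$ has a subset $A\notin\Sigma$ with $|A|=i+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from tightness and Lemma~\ref{lem:duality}(3). For $W'\subseteq W$, the map $H_*(\Delta_{W'})\to H_*(\Delta_W)$ is injective, since its composite into $H_*(\Delta)$ is. So $\Sigma$ and $\Sigma'$ are closed under taking subsets. The rest of (2) is Lemma~\ref{lem:duality}(2).

Every face of $\Delta$ lies in $\Sigma\cap\Sigma'$. If $A$ is a minimal non-face, then $\Delta_A$ is a sphere of dimension $|A|-2$, so $A\neq V$. By (1), either $|A|=i+2$ and $A\notin\Sigma$, or $|A|=j+2$ and $A\notin\Sigma'$. This proves (3). Finally, if all $(i+2)$-subsets of $W$ are faces, then $H_i(\Delta_W)=0$. This proves (4).
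\end{proof}

We can now prove the dichotomy on which the rest of the paper depends.

\begin{theorem}\label{thm:dichotomy}
Let $\Delta$ be tight of type $(i,j)$, and suppose that $e>0$. Then:
\begin{enumerate}
\item every proper subset of $F$ lies in $\Sigma'$, and $P=\lk_{\Sigma'}(G)$;
\item $e=m$, that is, $n=3j+4$;
\item $P$ is an orientable $\Bbbk$-manifold of dimension $2m$, and a generator of $H^m(P)$ has non-zero square;
\item $m\le i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The complement in $V$ of $F\setminus\tau$ is $G\cup\tau$. By Lemma~\ref{lem:sigma}(2) and (3), we therefore have $P=P'\cup P''$, where
\begin{align*}
P'&=\{\tau\subseteq F: F\setminus\tau\notin\Sigma\}=\lk_{\Sigma'}(G),\\
P''&=\{\tau\subseteq F: F\setminus\tau\notin\Sigma'\}=\lk_{\Sigma}(G).
\end{align*}
If $\tau\in P'\cap P''$, then $G\cup\tau\in\Sigma\cap\Sigma'=\Delta$, and so $\tau=\emptyset$ because $G$ is a facet. Thus $P'$ and $P''$ have no vertex in common.

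The complex $P'$ does have a vertex. Indeed $F\notin\Sigma$, so $F$ contains a set $A\notin\Sigma$ of size $i+2<|F|$, and $F\setminus A$ is a non-empty face of $P'$. On the other hand $P$ is connected, by Lemma~\ref{lem:P} and the assumption $e>0$. Hence $P''=\{\emptyset\}$, which is (1).

Let $\tau$ be a non-empty face of $P=P'$. Then $F\setminus\tau$ lies in $\Sigma'$ but not in $\Sigma$, so $\Delta_{F\setminus\tau}$ has the homology of $S^i$. By \eqref{eq:alex}, the link of $\tau$ in $P$ has the homology of a sphere of dimension
\[
|F|-|\tau|-i-3=e+m-|\tau|.
\]
So $P$ is a $\Bbbk$-manifold of dimension $e+m$, and it is orientable by Lemma~\ref{lem:P}. Strictly between degrees $0$ and $e+m$, its cohomology is one-dimensional and lies in degree $e$. Poincar\'e duality forces $e=m$, and shows that the generator has non-zero square. This proves (2) and (3).

For (4), let $\tau$ be a facet of $P$. Then $|F\setminus\tau|=(j+3+m)-(2m+1)=i+2$. Lemma~\ref{lem:duality}(3), applied to $P$, gives $H_m(P_{F\setminus\tau})\ne0$. This requires at least $m+2$ vertices.
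\end{proof}

\section{Second technique: Squares on the Alexander dual}

We keep Notation~\ref{not}. Our aim is to transfer the non-zero square of Theorem~\ref{thm:dichotomy} from $P$ back to $\Delta$.

\subsection{Characteristic two}
Here the cup square is a stable operation, so it passes through Alexander duality.

\begin{lemma}\label{lem:sq}
Let $\Delta$ have type $(i,j)$ over $\Bbbk=\FF_2$. Then $\Sq^m\colon H^i(\Delta)\to H^j(\Delta)$ is non-zero if and only if $\Sq^m\colon \wH^e(P)\to \wH^{e+m}(P)$ is non-zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}(3) we may replace $\Delta$ by $\Delta_F$. The complex $P$ is homotopy equivalent to the complement of $\Delta_F$ in the boundary of the simplex on $F$. Under Alexander duality in this sphere, $\Sq^m$ on $P$ is the transpose of the conjugate operation $\chi(\Sq^m)$ on $\Delta_F$ \cite{Tho52}. The conjugates are defined by $\chi(\Sq^0)=1$ and $\sum_{a+b=k}\Sq^a\chi(\Sq^b)=0$ for $k>0$. Since $\Delta_F$ has no cohomology strictly between degrees $i$ and $j$, it follows that $\chi(\Sq^m)=\Sq^m$ on $H^i(\Delta_F)$.
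\end{proof}

\begin{theorem}\label{thm:char2}
Let $\Delta$ have type $(i,j)$ over $\FF_2$.
\begin{enumerate}
\item If $\Sq^m$ is non-zero on $H^i(\Delta)$, then $e\ge m$, with equality if $\Delta$ is tight.
\item If $\Sq^m$ is zero on $H^i(\Delta)$ and $\Delta$ is tight, then $e=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operation $\Sq^m$ vanishes in degrees less than $m$. So in case (1) Lemma~\ref{lem:sq} gives $e\ge m>0$, and Theorem~\ref{thm:dichotomy} gives $e=m$ when $\Delta$ is tight.

In case (2), suppose that $e>0$. Then $e=m$, and a generator $x$ of $H^m(P)$ satisfies $\Sq^mx=x^2\ne0$. This contradicts Lemma~\ref{lem:sq}.
\end{proof}

\subsection{Other characteristics}
If $\operatorname{char}\Bbbk\ne2$, classes of odd degree have square zero. So the situation of Theorem~\ref{thm:dichotomy} can only arise for even $m$. We rule out two further cases. The first reduces to characteristic two.

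\begin{proposition}\label{prop:m2}
Let $\Delta$ be a triangulation of $S^i\times S^{i+2}$ which is tight over a field $\Bbbk$ with $\operatorname{char}\Bbbk\neq2$. Then $\Delta$ is tight over $\FF_2$.
\end{proposition}

\begin{proof}
Let $\emptyset\neq W\subseteq V$. By Lemma~\ref{lem:sigma}(3), $\Delta_W$ contains the $i$-skeleton of the simplex on $W$. Hence it has no reduced homology below degree $i$, and $H_i(\Delta_W;\ZZ)$ has the following presentation. There is a generator $[\partial A]$ for each non-face $A\subseteq W$ of size $i+2$. There is a relation $\sum\pm[\partial A]=0$ for each $B\subseteq W$ of size $i+3$, the sum running over those $A$ contained in $B$. By tightness, every generator is non-zero in $H_i(\Delta_W;\Bbbk)$.

Suppose that $B$ contains $r\ge1$ of the sets $A$. Then $H_i(\Delta_B;\Bbbk)$ has dimension $r-1$. It is non-zero and of dimension at most one, so $r=2$. Thus every non-trivial relation has the form $[\partial A]=\pm[\partial A']$, and $H_i(\Delta_W;\ZZ)$ is a direct sum of copies of $\ZZ$ and $\ZZ/2$, each generated by some $[\partial A]$. Tensoring with $\Bbbk$ shows that there is no summand $\ZZ/2$ and at most one summand $\ZZ$.

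So $H_i(\Delta_W;\ZZ)$ is either zero, or infinite cyclic and generated by any one of the $[\partial A]$. This also applies to $W=V$. Therefore $H_i(\Delta_W;\ZZ)\to H_i(\Delta;\ZZ)$ is bijective whenever its source is non-zero. It follows that, over $\FF_2$, the maps $\iota_q^W$ are injective for all $W$ and all $q\le i$. By Lemma~\ref{lem:duality}(1) they are also injective for $q\ge d-1-i=i+1$.
\end{proof}

For the second case we consider simultaneously all the restrictions that have the homology of $S^i$.

\begin{proposition}\label{prop:even}
Let $\operatorname{char}\Bbbk\ne2$, and let $\Delta$ be tight of type $(i,j)$ with $i$ and $j$ even. If a generator $u$ of $H^i(\Delta)$ satisfies $u^2=0$, then $e=0$.
\end{proposition}

\begin{proof}
Suppose that $e>0$, so that Theorem~\ref{thm:dichotomy} applies. Let $v$ generate $H^j(\Delta)$. Put
\[
\mathcal W=\Sigma'\setminus\Delta=\Sigma'\setminus\Sigma,\qquad X=|\Sigma'|\setminus|\Delta|,\qquad N=n-i-3=d+2m+1.
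\]
By Lemma~\ref{lem:sigma}, the family $\mathcal W$ is closed under complementation, and $\Delta_W$ has the homology of $S^i$ for each $W\in\mathcal W$. The faces of $\Sigma$ outside $\Delta$ do not lie in $\Sigma'$, so they have at least $j+2$ elements. Hence $H^i(\Sigma)\to H^i(\Delta)$ is bijective and $H^j(\Sigma)\to H^j(\Delta)$ is injective.

\emph{Step 1: $X$ is an oriented homology manifold of dimension $N$.}
For $W\in\mathcal W$ we have $W^c\in\Sigma'$, and so $\Sigma_{W^c}=\Delta_{W^c}$. By \eqref{eq:alex}, $\lk_{\Sigma'}(W)$ has the homology of $S^{N-|W|}$. The class $u$, extended to $\Sigma$, restricts non-trivially to each $\Delta_{W^c}$. Its Alexander dual in $H_N(\Sigma')$ is therefore a fundamental class of $X$.

\emph{Step 2: the restriction $H^m(X)\to H^m(P)$ is injective.}
Here $P=\lk_{\Sigma'}(G)$ is placed in $X$ as follows. The part of $X$ in the open star of $G$ is homeomorphic to $\mathring G\times|P|\times(0,1)$, where $\mathring G$ is the interior of $G$. Since $N-m=2j+1>d+1$, Poincar\'e and Alexander duality give
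\[
H^m(X)\cong H_{2j+1}(\Sigma',\Delta)\cong H_{2j+1}(\Sigma')\cong H^j(\Sigma).
\]
Restriction to $P$ corresponds to taking the link at $G$ of a cycle, and hence to the map $H^j(\Sigma)\to H^j(\Sigma_F)$. We have $\Sigma_F=\Delta_F$ by Theorem~\ref{thm:dichotomy}(1). So this map is the composite of the injections $H^j(\Sigma)\to H^j(\Delta)\to H^j(\Delta_F)$.

\emph{Step 3: a family of homology spheres.}
In the barycentric subdivision of $\Sigma'$, the space $|\Delta|$ and the order complex $|\mathcal W|$ are complementary induced subcomplexes. Let $E$ be the set of midpoints of the segments joining one to the other inside a simplex. Then $|\Sigma'|$ is the double mapping cylinder of the projections
\[
|\Delta|\longleftarrow E\longrightarrow|\mathcal W|,
\]
and $X$ deformation retracts onto $|\mathcal W|$. Over the open simplex of a chain $W_0\subset\dots\subset W_b$ in $\mathcal W$, the fibre of the second projection is $|\Delta_{W_0}|$, whose cohomology has basis $1,u$. By the Leray spectral sequence, $H^*(E)$ is a free $H^*(X)$-module with basis $1,u$. Thus in $H^*(E)$ we may write
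\[
v=s+xu,\qquad s\in H^j(X),\quad x\in H^m(X).
\]

If $x=0$, then $v$ extends to $\Sigma'$ by the Mayer--Vietoris sequence. Its non-zero restriction to $\Delta_F$ then extends to $\Sigma'_F$. This is impossible, because $\Sigma'_F$ is a sphere of dimension $|F|-2>j$ by Theorem~\ref{thm:dichotomy}(1). So $x\ne0$. By Step 2 and Theorem~\ref{thm:dichotomy}(3), $x^2$ restricts non-trivially to $P$.

\emph{Step 4: the contradiction.}
All these classes have even degree, and $u^2=v^2=0$ in $H^*(\Delta)$. Hence $0=v^2=s^2+2sxu$, and so $sx=0$. It follows that $uvx^2=sx^2u=0$ in $H^*(E)$.

On the other hand, $E\times(0,1)$ is open in $X$, so $E$ is a compact oriented homology manifold of dimension $d+2m$. The class $uv$ generates $H^d(\Delta)$, so it can be supported in $\mathring G$, and the preimage of $\mathring G$ in $E$ is $\mathring G\times|P|$. Therefore $\langle uvx^2,[E]\rangle$ is a non-zero multiple of $\langle x^2,[P]\rangle\ne0$.
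\end{proof}

\section{Third technique: Koszul homology of vertex links}

This section shows that $e=0$ implies tightness. The argument follows Murai \cite{Mur15}. It combines the averaged Morse inequalities of Bagchi and Datta \cite{BD14} with a bound on Betti numbers due to Migliore and Nagel \cite{MN03}. The hypothesis on the links in \cite{Mur15} can be dropped thanks to the following theorem.

\begin{theorem}[\cite{PP20}, {\cite[Theorems 1.2 and 1.3]{KX23}}]\label{thm:HL}
Let $L$ be a complex in which the link of every face $\tau$, including $\emptyset$, has the mod $2$ homology of $S^{d-1-|\tau|}$. Let $\Bbbk$ have characteristic $2$ or $0$. After extending $\Bbbk$, there are a reduction $A$ of $\Bbbk[L]$ by a linear system of parameters and an element $\ell\in A_1$ such that $\ell^{d-2k}\colon A_k\to A_{d-k}$ is bijective for $0\le k\le d/2$.
\end{theorem}

\begin{lemma}\label{lem:koszul}
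Let $A\neq0$ be a graded quotient of a polynomial ring $T$ in $c+1$ variables, and let $0\neq\ell\in T_1$. Write $\overline T=T/(\ell)$ and $B=A/\ell A=\overline T/\mathfrak b$, and let $\mathfrak n$ be the graded maximal ideal of $\overline T$.
\begin{enumerate}
\item If $(0:_A\ell)_q=0$, then $\Tor^T_p(A,\Bbbk)_{p+q}$ embeds in $\Tor_p^{\overline T}(B,\Bbbk)_{p+q}$ for all $p$.
\item For $p,q\ge1$ we have $\dim\Tor_p^{\overline T}(B,\Bbbk)_{p+q}\le\binom{c+q}{p+q}\binom{p+q-1}{q}$. If equality holds for $p=1$, then $\mathfrak b=\mathfrak n^{q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex of $\ell$ on $A$ has homology $B$ and $(0:_A\ell)(-1)$. This gives an exact sequence
\[
\Tor^{\overline T}_{p-1}(0:_A\ell,\Bbbk)_{p+q-1}\to\Tor^T_p(A,\Bbbk)_{p+q}\to\Tor^{\overline T}_p(B,\Bbbk)_{p+q}.
\]
The first term is a subquotient of $\bigwedge^{p-1}\overline T_1\otimes(0:_A\ell)_q$, which proves (1).

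For (2), the space in question is $\Tor_{p-1}^{\overline T}(\mathfrak b,\Bbbk)_{p+q}$. It is a quotient of the space of Koszul cycles in $\bigwedge^{p-1}\overline T_1\otimes\mathfrak b_{q+1}$. These lie among the cycles in $\bigwedge^{p-1}\overline T_1\otimes\overline T_{q+1}$, whose dimension is the $p$-th Betti number of $\overline T/\mathfrak n^{q+1}$. That Betti number is the stated product. Equality for $p=1$ says that $\mathfrak b_{q+1}/\overline T_1\mathfrak b_q$ has the same dimension as $\overline T_{q+1}$, so $\mathfrak b_{q+1}=\overline T_{q+1}$ and $\mathfrak b_q=0$.
\end{proof}

\begin{theorem}\label{thm:if}
Let $\Delta$ be a triangulation of a closed manifold, of type $(i,j)$ over a field $\Bbbk$ of characteristic $2$ or $0$. If $n=i+2j+4$, then $\Delta$ is tight over $\Bbbk$.
\end{theorem}

\begin{proof}
For $a\in V$, regard $L_a=\lk_\Delta(a)$ as a complex on the ground set $V\setminus\{a\}$. Adding $a$ to a set $W$ produces the relative homology $H_q(\Delta_{W\cup\{a\}},\Delta_W)\cong\wH_{q-1}((L_a)_W)$. Order $V$ and add the vertices one at a time. The sum of the dimensions of these $n$ spaces is at least $\beta_q=\dim H_q(\Delta)$, and equality forces every step to be injective on $H_q$. The average of this sum over all orderings is
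\[
\mu_q=\frac1n\sum_{a\in V}\sum_{s=0}^{n-1}\binom{n-1}{s}^{-1}\sum_{|W|=s}\dim\wH_{q-1}((L_a)_W).
\]
Thus $\mu_q\ge\beta_q$, and it suffices to prove that $\mu_q=\beta_q$ for all $q$. Alexander duality in the homology spheres $L_a$ gives $\mu_q=\mu_{d-q}$, so we only need to consider $q<j$.

Fix $a$, and take $A$ and $\ell$ for $L_a$ from Theorem~\ref{thm:HL}. Then $A$ is Gorenstein with socle degree $d$, and it is a quotient of a polynomial ring $T$ in $n-1-d=j+3$ variables. By \eqref{eq:hochster}, the innermost sum above equals $\dim\Tor^T_{s-q}(A,\Bbbk)_s$. Since $i<d/2$, we have $(0:_A\ell)_i=0$. Lemma~\ref{lem:koszul} with $c=j+2$ now gives
\begin{equation}\label{eq:mu}
1\le\mu_i\le\sum_{s\ge1}\binom{s-1}{i}\binom{d+2}{s}\binom{n-1}{s}^{-1}.
\end{equation}

To evaluate the right side, arrange $d+2$ white balls and $j+1$ black balls in a random order; there are $n-1$ in all. Let $Y$ be the number of white balls before the first black one. Then $\Pr(Y\ge s)=\binom{d+2}{s}/\binom{n-1}{s}$, so the right side of \eqref{eq:mu} is the expectation of $\binom{Y}{i+1}$. Each of the $\binom{d+2}{i+1}$ sets of $i+1$ white balls precedes all the black balls with probability $\binom{d+2}{i+1}^{-1}$. The expectation is therefore $1$.

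Hence $\mu_i=1$, and all the bounds used in \eqref{eq:mu} are equalities. By Lemma~\ref{lem:koszul}(2), $B=A/\ell A$ equals $\overline T/\mathfrak n^{i+1}$ for every vertex $a$. Since $(0:_A\ell)_q$ is dual to $B_{d-q}$, it vanishes for all $q<j$. The ideal $\mathfrak n^{i+1}$ has a linear resolution, so Lemma~\ref{lem:koszul}(1) shows that for $q<j$ the space $\Tor_p^T(A,\Bbbk)_{p+q}$ vanishes unless $q=i$ or $p=q=0$. Thus $\mu_0=1$, and $\mu_q=0$ for $0<q<j$ with $q\ne i$.
\end{proof}

\section{Golod products of spheres and open problems}

We first recall why the conjecture holds for $i=j$.

\begin{proposition}[\cite{Kuh95,NS09}]\label{prop:equal}
A triangulation $\Delta$ of $S^i\times S^i$ is tight over $\Bbbk$ if and only if $n=3i+4$.
\end{proposition}

\begin{proof}
If $\Delta$ is tight, its minimal non-faces have size $i+2$, as in Lemma~\ref{lem:sigma}. So every $(i+1)$-set is a face. Conversely, if every $(i+1)$-set is a face, then all $\iota_q^W$ with $q<i$ are injective, and $\Delta$ is tight by Lemma~\ref{lem:duality}(1).

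Novik and Swartz \cite{NS09} proved that an orientable $2i$-dimensional homology manifold with Euler characteristic $\chi$ satisfies
\[
\binom{n-i-2}{i+1}\ge(-1)^i\binom{2i+1}{i+1}(\chi-2),
\]
with equality if and only if every $(i+1)$-set is a face. For $S^i\times S^i$ the right side is $\binom{2i+2}{i+1}$, so equality means that $n=3i+4$.
\end{proof}

The theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The lower bound is given by Lemma~\ref{lem:P} and Theorem~\ref{thm:char2}(1). The number of vertices of a tight triangulation is given by Theorem~\ref{thm:char2}. The converse is Theorem~\ref{thm:if}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The equivalence of (i) and (ii) is the theorem of Iriye and Kishimoto \cite{IK23}. For (ii) and (iii) we may take $\Bbbk=\FF_2$, and by Proposition~\ref{prop:equal} we may assume that $i<j$. The generator of $H^i(S^i\times S^j)$ is pulled back from $S^i$, so $\Sq^{j-i}$ annihilates it. Theorem~\ref{thmB} applies.
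\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{prop:equal} and Theorem~\ref{thmA}, we may assume that $i<j$ and that the field has characteristic different from two. Suppose that $e>0$. By Theorem~\ref{thm:dichotomy}, $n=3j+4$, $m$ is even and $m\le i$. Proposition~\ref{prop:m2} and Theorem~\ref{thmA} exclude $m=2$. Proposition~\ref{prop:even} excludes the case where $i$ and $j$ are even. So $i$ and $j$ are odd and $4\le m<i$.
\end{proof}

Theorem~\ref{thmB} applies to more than products.

\begin{corollary}
\begin{enumerate}
\item Let $1\le i<j$. A triangulation of an $S^j$-bundle over $S^i$ is tight over $\FF_2$ if and only if it has $i+2j+4$ vertices.
\item The same holds for every closed manifold with the mod $2$ homology of $S^i\times S^j$, provided that $i<j$ and $j-i\notin\{1,2,4,8\}$.
\item The least number of vertices in a triangulation of $SU(3)/SO(3)$ is $13$.
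\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the total space has the mod $2$ homology of the product, and its class of degree $i$ comes from the base. In (2), there is no cohomology strictly between degrees $i$ and $j$, so $\Sq^{j-i}$ vanishes on $H^i$ by Adams's theorem \cite{Ada60}. In (3), the manifold has type $(2,3)$ over $\FF_2$ and its second integral homology group is $\ZZ/2$. So $\Sq^1\ne0$ on $H^2$ and $\nu=13$. Lutz's triangulation attains this number.
\end{proof}

The smallest case left open by Theorem~\ref{thmC} is the following.

\begin{question}
Is there a $31$-vertex triangulation of $S^5\times S^9$ which is tight over some field? More generally, if a triangulated closed manifold is tight over some field, must it be tight over $\FF_2$?
\end{question}

A positive answer to the second part would remove the exception from Theorem~\ref{thmC}. Much less is known about the second value of $\nu(M)$. The only tight example known to us is Lutz's, where $j-i=1$.

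\begin{question}
Suppose that $\Sq^{j-i}\neq0$ in Theorem~\ref{thmB}. Is every triangulation with $3j+4$ vertices tight over $\FF_2$? Do such triangulations exist with $j-i>1$? For instance, can $SU(3)$ be triangulated with $19$ vertices?
\end{question}

\end{document}
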